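\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\rm m}}
\newcommand{\Ga}{\mathbb G_{\rm a}}
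\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Res}{Res}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.}\ }

\begin{document}

\title[Modular compactifications in genus one]{All's well that ends properly\\
{\small the modular compactifications of the space of pointed curves of genus one}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Smyth's classification problem for modular compactifications in genus one. The proper open substacks of the stack of \emph{all} reduced $n$-pointed curves of genus one correspond bijectively to triples $(Q,y,z)$, made of a set of partitions and two Boolean functions subject to three rules. The singularities need not be Gorenstein, the markings may lie anywhere, and the result holds over $\ZZ$. As $n$ grows, almost all of these compactifications lie outside the families that were classified before.
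\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A family of smooth curves can end in many ways, and to compactify a moduli space is to agree in advance on how every such story ends. This paper lists all the possible agreements in genus one.

Let $\M_{g,n}$ be the stack of smooth curves of genus $g$ with $n$ distinct markings. The Deligne--Mumford compactification has many competitors, such as Hassett's weighted spaces \cite{Has} and Smyth's $m$-stable spaces \cite{Smy11}.

\begin{question}[informal]
In how many ways can $\M_{g,n}$ be compactified by adding singular curves?
\end{question}

Smyth made this a precise problem in \cite[\S1.1]{Smy13}. Let $\U_{g,n}$ be the stack of reduced, connected, proper curves of arithmetic genus $g$ with $n$ marked points, which may coincide and may be singular. A \emph{modular compactification} is a non-empty proper open substack of the closure of $\M_{g,n}$ in $\U_{g,n}$. Smyth classified the \emph{stable} ones, in which every rational component of the normalisation of every curve has at least three distinguished points. In genus zero there are no others. In genus one there are, starting with the $m$-stable spaces, and to our knowledge the problem has remained open in every positive genus. All curves of genus one are smoothable, so the first open case reads as follows.

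\begin{question}[formal]\label{q}
Which non-empty open substacks of $\U_{1,n}$ are proper?
\end{question}

Bozlee, Kuo and Neff \cite{BKN} answered this, over $\ZZ[1/6]$, for Gorenstein curves with smooth and distinct markings. Their spaces $\oM_{1,n}(Q)$ are indexed by sets $Q$ of partitions. Blankers and Bozlee \cite{BB} let smooth markings collide, and pointed out that even markings at nodes make the problem much harder. Battistella, Di Lorenzo and Pernice \cite{BDLP} kept the hypotheses of \cite{BKN} and classified the open substacks with a proper good moduli space. Non-Gorenstein curves occur in Smyth's stable compactifications and in the GIT quotients of Polishchuk \cite{Pol}.

We answer Question \ref{q} with no hypothesis on the curves. Write $\vee$ for the maximum in $\{0,1\}$.

\begin{definition}\label{def:datum}
Let $Q$ be a set of partitions of $[n]$ that is closed under merging blocks and does not contain the discrete partition. A subset of $[n]$ is \emph{light} if it is a block of some partition outside $Q$. A \emph{stability datum} $\sigma=(Q,y,z)$ consists of such a set $Q$, a value $y(D)\in\{0,1\}$ for every light set $D$, and a value $z(A,B)=z(B,A)\in\{0,1\}$ for every pair of disjoint non-empty sets with light union. We require:
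\begin{enumerate}[label=(R\arabic*)]
\item $z(A,B)\vee z(A\cup B,D)=z(A,B\cup D)\vee z(B,D)$ whenever $A\sqcup B\sqcup D$ is light;
\item $y(A)\vee y(B)=y(A\cup B)\vee z(A,B)$ whenever $A\sqcup B$ is light;
\item $y(A)\vee y(B)=1$ whenever $A,B$ are blocks of a partition outside $Q$ and merging them gives a partition in $Q$; and $y([n])=1$ if $Q=\emptyset$.
\end{enumerate}
\end{definition}

A stability datum singles out a class of \emph{$\sigma$-stable curves} (Definition \ref{def:stable}). Roughly speaking, they are obtained from the curves of $\oM_{1,n}(Q)$ by contracting some rational components. The function $y$ decides which components of the genus one core survive, and $z$ decides the same for the rational tails.

\begin{theorem}[Theorem \ref{thm:main}]
Let $n\geq1$, and work over $\ZZ$ or over a field. For every stability datum $\sigma$, the $\sigma$-stable curves form a modular compactification $\oM_{1,n}(\sigma)$. Every modular compactification of $\M_{1,n}$ is of this form, for a unique $\sigma$.
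\end{theorem}

In particular, the list does not depend on the base. The spaces of \cite{BKN} are those with $y\equiv z\equiv1$.

\begin{corollary}[Example \ref{ex:count} and Corollary \ref{cor:asymptotics}]
The following hold.
\begin{enumerate}
\item The stacks $\M_{1,1}$, $\M_{1,2}$ and $\M_{1,3}$ have $1$, $9$ and $619$ modular compactifications.
\item As $n\to\infty$, the proportion of modular compactifications of $\M_{1,n}$ that are stable, or that consist of Gorenstein curves with smooth markings, tends to zero.
\end{enumerate}
\end{corollary}

For the proof, we identify the limits of a smooth curve over a valued field with finite subsets of its tropicalisation. A compactification chooses one subset of every tropical curve. Valuations of higher rank turn openness into a continuity property of this choice, and the continuous choices can be listed. We do not treat higher genus, or stacks with infinite stabilisers.

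Several ingredients are borrowed. Circles around the core come from \cite{Smy11,RSPW}, and their partitions from \cite{BKN}. Continuity generalises Smyth's axioms for extremal assignments \cite[Definition 1.5]{Smy13}. As in \cite{BKN,BDLP}, the converse begins by showing that a compactification is a union of strata. Our contraction uses a residue condition, in the spirit of the Gorenstein contractions of \cite{Boz,NW}.

\subsection*{Who wrote this?\nopunct} An AI system did. No proof or count relies on a computer calculation.

\subsection*{Notation and conventions} We fix $n\geq1$ and put $[n]=\{1,\dots,n\}$. The base $S$ is $\Spec\ZZ$ or the spectrum of a field. The stack $\U_{1,n}$ is algebraic and locally of finite type over $S$, with quasi-compact and separated diagonal \cite[Appendix B]{Smy13}. A \emph{curve} is a geometric point of it, and a point of a curve is \emph{distinguished} if it is singular or marked. The maximum of the empty set is $0$.

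\section{Preliminaries on reduced curves of genus one}

\subsection{Types}
Let $C$ be a curve over $k$. Its seminormalisation $\hat C$ is obtained from the normalisation by gluing transversally the points above each singularity. The next lemma is well known; compare \cite[\S2]{BCM}.

\begin{lemma}\label{lem:structure}
Either $C=\hat C$, or $\hat C$ has genus zero and differs from $C$ at a single point $q$. In the second case there are tangent vectors $\xi_b$ to the branches $b$ at $q$, not all zero and unique up to a common scalar, such that
\[\OO_{C,q}=\Big\{f\in\OO_{\hat C,q}:\ \sum_b\xi_b(f)=0\Big\}.\]
\end{lemma}

\begin{proof}
The length of $\OO_{\hat C}/\OO_C$ is $1-p_a(\hat C)\leq1$. Suppose that it is $1$, and let $\m\subset\hat\m$ be the two maximal ideals at its support. The module $\hat\m/\m$ is simple, so $\m\hat\m\subseteq\m$. Every element of $\hat\m$ then acts on the line $\hat\m/\m$, nilpotently and hence by zero. Thus $\m$ contains $\hat\m^2$, and is the kernel of a linear form on $\hat\m/\hat\m^2$.
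\end{proof}

We call $q$ the \emph{elliptic point}, and a branch \emph{essential} if $\xi_b\neq0$. The essential branches form one of Smyth's elliptic $m$-fold points, and the other branches are transverse to it. The following is a special case of the combinatorial types of \cite{BGS}.

\begin{definition}
The \emph{type} of $C$ is a bipartite graph. It has a vertex for every irreducible component, a vertex for every distinguished point, an edge for every branch at a distinguished point, and a leg $i$ at the $i$-th marked point. We also record the geometric genera and the essential edges.

The \emph{centre} of the type is one of the following, exactly one of which exists: a component of geometric genus one; a cycle; or the elliptic point together with the essential edges and their components. An edge or leg at a vertex $a$ is \emph{outgoing} if it is not in the centre and leads away from it. Each of these leads to a set of markings, and $\pi_a$ denotes the collection of these sets.
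\end{definition}

\begin{lemma}\label{lem:aut}
The automorphism group of $C$ is finite if and only if:
\begin{enumerate}[label=(\roman*)]
\item every central component has an outgoing edge, and every other component has at least two;
\item if there is an elliptic point, some central component has at least two outgoing edges.
\end{enumerate}
Otherwise it contains $\Gm$ or $\Ga$.
\end{lemma}

\begin{proof}
Call a point of the normalisation special if it lies above a distinguished point. An automorphism of the normalisation that fixes the special points descends to $C$ if and only if it rescales the $\xi_b$ by a common factor. Such automorphisms form a subgroup of finite index.

Assume (i) and (ii). Every component other than an essential branch has a stable pointed normalisation. If there is an elliptic point, the common factor is $1$ by (ii), and an automorphism of $\PP^1$ that fixes two points and a non-zero tangent vector at one of them is trivial. So the group is finite.

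Conversely, a non-essential rational component with at most two special points carries a $\Gm$. An essential branch without outgoing edges carries a $\Ga$ that fixes $\xi_b$. If every essential branch has exactly one outgoing edge, then $\Gm$ rescales all of them at once.
\end{proof}

A curve, or its type, is \emph{admissible} if it satisfies these conditions. In this case the members of each $\pi_a$ are non-empty and disjoint. By (i), there are finitely many admissible types.

\begin{lemma}\label{lem:strata}
The set $\U_\tau$ of curves of an admissible type $\tau$ is the image of an irreducible stack of finite type over $S$. In particular it is constructible, and it contains a point that specialises to all the others.
\end{lemma}

\begin{proof}
Take the product of the moduli stacks of the pointed normalisations of the components, with a constant $(\PP^1,0,\infty)$ for each component with two special points. Over it, take the torus bundle of non-zero tangent vectors to the essential branches. This stack is smooth over $S$, with geometrically irreducible fibres. Gluing the sections and imposing the equation of Lemma \ref{lem:structure} gives a flat family, whose fibres are the curves of type $\tau$.
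\end{proof}

\subsection{Stability}
Fix a stability datum $\sigma=(Q,y,z)$. Non-empty subsets of light sets are light. For a collection $\pi$ of light sets, put
\[y(\pi)=\max_{D\in\pi}y(D).\]
If $\pi$ is a partition of a light set, merge its blocks two at a time until one is left, and let $z(\pi)$ be the maximum of $z(A,B)$ over the merged pairs. Any two binary trees with the same leaves are related by reassociations, so $z(\pi)$ is well defined by (R1). Note that $z(\pi)=0$ if $\pi$ has one block.

\begin{lemma}\label{lem:rules}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item Let a light set $D$ be split into a partition $\pi$ along a rooted tree, and let $\pi_w$ be the splitting at the vertex $w$. Then
\[z(\pi)=\max_w z(\pi_w),\qquad y(\pi)=y(D)\vee\max_w z(\pi_w).\]
\item If $P\notin Q$, then every partition obtained from $P$ by merging blocks with $y=0$ lies outside $Q$.
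\item If $P\notin Q$, then $y(P)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), refine the tree to a binary one and apply (R2) at each vertex. For (b), merge two blocks with $y(A)=y(B)=0$. The result lies outside $Q$ by (R3). So $A\cup B$ is light, $y(A\cup B)=0$ by (R2), and we can repeat. If $y(P)=0$, the same process gives $Q=\emptyset$ and $y([n])=0$, against (R3).
\end{proof}

An admissible curve $C$ determines a partition $P^+(C)$ of $[n]$. If $C$ has an elliptic point $q$, it also determines a coarser partition $P^-(C)$:
\[P^+(C)=\bigcup_{a\text{ central}}\pi_a,\qquad
P^-(C)=\pi_q\cup\Big\{\textstyle\bigcup\pi_a:\ a\text{ a central component}\Big\}.\]
Here $\bigcup\pi_a$ is the union of the members of $\pi_a$.

\begin{definition}\label{def:stable}
A curve $C$ is \emph{$\sigma$-stable} if it is admissible and:
\begin{enumerate}[label=(S\arabic*)]
\item $P^+(C)\notin Q$, and $P^-(C)\in Q$ if there is an elliptic point;
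\item $y(\pi_a)=1$ for every central component $a$, and $y(\pi_x)=0$ for every central point $x$;
\item $z(\pi_a)=1$ for every other component $a$, and $z(\pi_x)=0$ for every other distinguished point $x$.
\end{enumerate}
We write $\oM_{1,n}(\sigma)\subset\U_{1,n}$ for the locus of these curves.
\end{definition}

By (S1), all the sets in (S2) and (S3) are light. Stability depends only on the type.

\section{Preliminaries on models over valuation rings}

\subsection{Tropical curves}
Let $\Lambda$ be a divisible, totally ordered abelian group. A \emph{tropical curve} $\Gamma$ over $\Lambda$ is the dual graph of a Deligne--Mumford stable $n$-pointed curve of genus one, with a positive length in $\Lambda$ on every edge. We regard an edge of length $\ell$ as the interval $[0,\ell]\subset\Lambda$, and a leg as $\Lambda_{\geq0}$.

The \emph{core} of $\Gamma$ is its vertex of genus one or its cycle. The \emph{height} $\lambda(v)$ of a point $v$ is its distance from the core, and the \emph{levels} of $\Gamma$ are the heights of its vertices. Each direction at $v$ in which $\lambda$ increases leads to a set of markings, and $\pi_v$ denotes the collection of these sets. A point off the core is a vertex if and only if $|\pi_v|\geq2$. A point on the core is a vertex if and only if $\pi_v\neq\emptyset$. Put
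\[P^+(r)=\bigcup_{\lambda(v)=r}\pi_v\quad(r\geq0),\qquad
P^-(r)=\Big\{\textstyle\bigcup\pi_v:\ \lambda(v)=r\Big\}\quad(r>0).\]
As $r$ grows, the partition $P^+(r)$ gets finer. It changes only at the levels, and it is discrete at the last one. Moreover $P^-(r)=P^+(\rho)$, where $\rho$ is the last level below $r$.

\begin{definition}
Let $V\subset\Gamma$ be finite and non-empty. Its \emph{radius} is $r(V)=\min_{v\in V}\lambda(v)$, and $V_0\subseteq V$ is the set where the minimum is attained. We call $V$ \emph{admissible} if $V_0$ contains a vertex, and every point of $V$ that is not a vertex lies in $V_0$ and off the core.

The \emph{regions} are the connected pieces obtained by cutting $\Gamma$ at $V$ and removing $V$. The \emph{type} of $V$ has the elements of $V$ as components, the regions as distinguished points, and the directions at the elements of $V$ as edges. A leg is attached to the region in which it ends. If $r(V)>0$, the directions from $V_0$ towards the core are essential.
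\end{definition}

The central components of this type are the elements of $V_0$, and the central points are the regions that meet the core. For $v\in V$, the two meanings of $\pi_v$ agree. So $V$ is admissible if and only if its type is.

Let $H\subseteq\Lambda$ be a convex subgroup. Collapsing all segments whose length lies in $H$ gives a tropical curve $\Gamma/H$ over $\Lambda/H$, and a map
\[\kappa\colon\Gamma\to\Gamma/H.\]

\subsection{Contractions}
From now on, $R$ is a valuation ring over $S$ whose fraction field $K$ is algebraically closed. It is strictly henselian, its residue field $k$ is algebraically closed, and its value group $\Lambda$ is divisible. Let $E\in\M_{1,n}(K)$. A \emph{model} is an extension of $E$ to an $R$-point of $\U_{1,n}$. It is \emph{nodal} if its special fibre is nodal, with smooth and distinct markings.

Give a node $\alpha\beta=t$ the valuation of $t$ as its length. Then the dual graph of the stable model is a tropical curve $\Gamma$, the \emph{tropicalisation} of $E$. The dual graph of any other nodal model is obtained by subdividing $\Gamma$ and attaching unmarked trees. Every finite subset of $\Gamma$ consists of vertices of some nodal model.

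We use the stable modification theorem \cite[Theorem 1.5]{Tem} in the following form: every projective model is dominated by a nodal one. The alteration in the cited statement has a section, because $K$ is algebraically closed. Any two nodal models are dominated by a third, and we use this to identify their components.

\begin{proposition}\label{prop:contraction}
Let $\tC$ be a nodal model, and let $V$ be a non-empty set of components of its special fibre $\widetilde C$. There is a unique model $\cC_V$ with a morphism of models $\tC\to\cC_V$ that contracts exactly the components outside $V$. Every model arises in this way.

Let $C$ be the special fibre of $\cC_V$. Then $\hat C$ is obtained from $\widetilde C$ by collapsing each connected piece of the contracted locus to a seminormal point. If $V$ meets the core, then $C=\hat C$. Otherwise the core maps to an elliptic point, whose essential branches are the components in $V$ of least height.
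\end{proposition}

\begin{proof}
Let $r$ be the least height of a component in $V$, and choose $t\in R$ of valuation $r$.

\step{The differential}
Contracting the trees of $\widetilde C$ gives a nodal curve over $R$ whose special fibre is the core. Its dualising sheaf is trivial; let $\omega$ be a generator. Near the image of a tree we have $\omega=h\,ds$, where $s$ is an \'etale coordinate and $h$ is a unit. A component $v$ of the tree corresponds to a disc $s=c+t_vw$, where $c,t_v\in R$ and $t_v$ has valuation $\lambda(v)$. The function $w$ restricts to a coordinate on $v\simeq\PP^1$, with its pole at the node $q_v$ that faces the core. Hence $\omega/t_v$ restricts to a non-zero multiple of $dw$ on $v$.

Put $\omega'=\omega/t$. It is regular at the smooth points of $\widetilde C$ that lie on components in $V$. It vanishes identically on those of height greater than $r$, and at none of these points on those of height $r$.

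\step{The contraction}
Let $\Sigma$ be a sum of sections through smooth points of $\widetilde C$, one on each component in $V$. Put
\[L_m=H^0(\tC,\OO(m\Sigma)),\qquad N_m=H^0(\tC,\OO(m\Sigma)/\OO).\]
The module $H^1(\tC,\OO)$ is free. So a polar part $p\in N_m$ comes from $L_m$ if and only if it does so on $E$, that is, if and only if
\begin{equation}\label{eq:res}
\sum_{\Sigma}\Res(p\,\omega')=0.
\end{equation}
For $m\geq1$, the left side is a surjective linear form $N_m\to R$. Thus $L_m/R$ is a direct summand of $N_m$. It follows that $L_m$ is finite free, and that $L_m\otimes k$ is the space of those $f\in H^0(\widetilde C,\OO(m\Sigma))$ that satisfy the reduction of \eqref{eq:res}.

Such a function is constant on each connected piece of the locus to be contracted. Therefore $H^0(\widetilde C,\OO(m\Sigma))=H^0(\hat C,\OO(m\Sigma))$, with $\hat C$ as in the statement. If $r=0$, then \eqref{eq:res} holds automatically by the residue theorem, and we put $C=\hat C$. If $r>0$, the residue theorem on each component turns \eqref{eq:res} into
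\[\sum_{v\in V,\ \lambda(v)=r}\Res_{q_v}(f\omega')=0.\]
Here $\omega'|_v$ has a double pole without residue at $q_v$, so $\xi_v(f)=\Res_{q_v}(f\omega')$ is a non-zero tangent vector. Let $C$ be the curve that these vectors define, as in Lemma \ref{lem:structure}.

In both cases $\bigoplus_m L_m\otimes k$ is the section ring of the ample divisor $\Sigma$ on $C$. By Nakayama's lemma in each degree, $\bigoplus_m L_m$ is finitely generated. So $\cC_V=\Proj\bigoplus_m L_m$ is flat and projective over the valuation ring $R$, hence finitely presented, and its fibres are $E$ and $C$. For large $m$ the system $L_m$ has no base points on $\widetilde C$. This gives the morphism $\tC\to\cC_V$, and with it the markings.

\step{Every model is a contraction}
Let $\cC$ be a model. Sections through smooth points of all its components give an ample divisor, so $\cC$ is projective and is dominated by a nodal model $\tC$. The local rings of $\cC$ at the generic points of its reduced special fibre are valuation rings. Hence $\tC\to\cC$ is an isomorphism over these points.

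Let $V$ be the set of components that are not contracted, and take $\Sigma$ general. For large $m$, the map $H^0(\cC,\OO(m\Sigma))\to L_m$ is a map of free modules of the same rank. It is injective after tensoring with $k$, because $\widetilde C$ surjects onto the reduced special fibre of $\cC$. So it is bijective, and $\cC=\Proj\bigoplus_m L_m$. This also proves uniqueness.
\end{proof}

\begin{corollary}\label{cor:dictionary}
The map $V\mapsto\cC_V$ is a bijection between the admissible subsets of $\Gamma$ and the models with admissible special fibre. The special fibre of $\cC_V$ has the type of $V$. If $\p\subset R$ is a prime and $\Lambda/H$ is the value group of $R_\p$, then $\cC_V\otimes R_\p=\cC_{\kappa V}$.
\end{corollary}

\begin{proof}
If $V\not\subset\Gamma$, an outermost element of $V$ in one of the attached trees gives a component without outgoing edges, against Lemma \ref{lem:aut}. If $V\subset\Gamma$, Proposition \ref{prop:contraction} gives the type. Finally, the components of the fibre of $\tC$ over $\p$ that meet $\Sigma$ are the elements of $\kappa V$, and these are the ones that are not contracted.
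\end{proof}

Part (a) of the next lemma is known; see \cite[Lemma 2.11]{BCM}. We include a proof that works in every characteristic.

\begin{lemma}\label{lem:realise}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item Every curve is the special fibre of a model. In particular, $\M_{1,n}$ is dense in $\U_{1,n}$.
\item For every specialisation $C_1\rightsquigarrow C_0$ in $\U_{1,n}$ there are a model over some $R$ and a prime $\p\subset R$ such that, up to field extension, the fibre over $\p$ is $C_1$ and the special fibre is $C_0$.
\item Every tropical curve over every $\Lambda$ is a tropicalisation.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $C$ be a curve over $k$, and let $R$ be the valuation ring of an algebraic closure of $k(\!(t)\!)$. Replace each distinguished point by a smooth curve, of genus one for the elliptic point and of genus zero otherwise. Let this curve meet the branches nodally and carry the markings at distinct points. In a versal deformation of the result, the nodes have equations $\alpha_b\beta_b=t_b$ with independent parameters $t_b$. Pull back to $R$ by setting $t_b=u_bt$ for the essential branches, with $u_b\in k^\times$, and $t_b=t^2$ for all other nodes.

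Let $V$ be the set of components that come from $C$. The special fibre of $\cC_V$ has the same seminormalisation and the same essential branches as $C$. If $\alpha_b$ is the coordinate on the elliptic side, then $d\alpha_b/t=-u_b\,d\beta_b/\beta_b^2$. So the vector $\xi_b$ of Proposition \ref{prop:contraction} is $u_b$ times a non-zero vector that does not depend on these constants. A suitable choice of them gives $C$.

(b) By (a), there is a chain of specialisations from a smooth curve to $C_1$ and then to $C_0$. Lift it to a smooth chart, dominate it by a composite valuation, and extend the valuation to an algebraic closure.

(c) Take a stable curve with the given dual graph over an algebraically closed field $k$, and let $K=k(\!(t^\Lambda)\!)$ be the field of Hahn series. On a versal deformation, choose an $R$-point at which the parameter of a node of length $\ell$ is $t^\ell$.
\end{proof}

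\section{Classification of modular compactifications}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
The map $\sigma\mapsto\oM_{1,n}(\sigma)$ is a bijection between stability data and non-empty open substacks of $\U_{1,n}$ that are proper over $S$.
\end{theorem}

\begin{proof}
Combine Propositions \ref{prop:existence} and \ref{prop:converse} below.
\end{proof}

We begin with the construction.

\begin{proposition}\label{prop:existence}
For every stability datum $\sigma$, the locus $\oM_{1,n}(\sigma)$ is open in $\U_{1,n}$, contains $\M_{1,n}$, and is proper over $S$.
\end{proposition}

\begin{proof}
For a tropical curve $\Gamma$, let $r_\sigma$ be the least $r\geq0$ with $P^+(r)\notin Q$. It is a level. Put
\begin{equation}\label{eq:V}
V_\sigma(\Gamma)=\{v:\ \lambda(v)=r_\sigma,\ y(\pi_v)=1\}\ \cup\ \{v:\ \lambda(v)>r_\sigma,\ z(\pi_v)=1\}.
\end{equation}
We show that this set describes the unique $\sigma$-stable limit.

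\step{The set $V_\sigma(\Gamma)$ is admissible, of radius $r_\sigma$}
The second set in \eqref{eq:V} consists of vertices, and so does the first if $r_\sigma=0$. It remains to find a vertex in the first set. If $r_\sigma=0$, use Lemma \ref{lem:rules}(c). If $r_\sigma>0$, then $P^-(r_\sigma)\in Q$ is obtained from $P^+(r_\sigma)\notin Q$ by merging the members of $\pi_v$, for each vertex $v$ of height $r_\sigma$. By Lemma \ref{lem:rules}(b), one of these vertices has $y(\pi_v)=1$.

\step{Compatibility with collapses}
We claim that $V_\sigma(\Gamma/H)=\kappa V_\sigma(\Gamma)$. For $\bar r\in\Lambda/H$, the partition $P^+(\bar r)$ of $\Gamma/H$ is the finest of the $P^+(r)$ with $r$ in the coset $\bar r$. So the radius attached to $\Gamma/H$ is the class $\bar r_\sigma$ of $r_\sigma$.

Let $\bar v\in\Gamma/H$, with fibre $T=\kappa^{-1}(\bar v)$. If $\lambda(\bar v)<\bar r_\sigma$, then $\bar v\notin V_\sigma(\Gamma/H)$ and $T$ misses $V_\sigma(\Gamma)$. In the other two cases, Lemma \ref{lem:rules}(a) gives
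\begin{align*}
z(\pi_{\bar v})&=\max_{w\in T}z(\pi_w)&&\text{if }\lambda(\bar v)>\bar r_\sigma,\\
y(\pi_{\bar v})&=\max_{u\in T,\ \lambda(u)=r_\sigma}y(\pi_u)\ \vee\max_{w\in T,\ \lambda(w)>r_\sigma}z(\pi_w)&&\text{if }\lambda(\bar v)=\bar r_\sigma.
\end{align*}
Thus $\bar v\in V_\sigma(\Gamma/H)$ if and only if $T$ meets $V_\sigma(\Gamma)$, as claimed.

\step{Recognising stability}
Let $V\subset\Gamma$ be admissible of radius $r$, and let $C$ have the type of $V$. We claim that $C$ is $\sigma$-stable if and only if $V=V_\sigma(\Gamma)$.

The partition $P^+(r)$ is obtained from $P^+(C)$ by merging some members of $\pi_x$, for central regions $x$. If $r>0$, then $P^-(r)$ is obtained from $P^-(C)$ by merging some members of $\pi_q$. When $P^+(r)\notin Q$, Lemma \ref{lem:rules}(a) gives
\begin{align*}
z(\pi_x)&=\max_{w\in x}z(\pi_w)&&\text{for a non-central region }x,\\
y(\pi_x)&=\max_{u\in x,\ \lambda(u)=r}y(\pi_u)\ \vee\max_{w\in x,\ \lambda(w)>r}z(\pi_w)&&\text{for a central region }x.
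\end{align*}
So in this case (S2) and (S3) together say that $V$ is given by \eqref{eq:V}, with $r$ in place of $r_\sigma$.

Suppose that $C$ is $\sigma$-stable. Then $P^+(r)\notin Q$ by (S1), (S2) and Lemma \ref{lem:rules}(b). If $r>0$, then $P^-(r)\in Q$, being coarser than $P^-(C)$. Hence $r=r_\sigma$ and $V=V_\sigma(\Gamma)$.

Conversely, suppose that $V=V_\sigma(\Gamma)$. Then $P^+(r)\notin Q$, so the finer partition $P^+(C)$ is not in $Q$, and (S2) and (S3) hold. If $r>0$, then $y(\pi_q)=0$ and $P^-(r)\in Q$. Lemma \ref{lem:rules}(b) then forces $P^-(C)\in Q$. This proves the claim.

\step{Conclusion}
Smooth curves with distinct markings are $\sigma$-stable by Lemma \ref{lem:rules}(c). By Lemma \ref{lem:strata}, the locus $\oM_{1,n}(\sigma)$ is constructible and quasi-compact. Let $C_1\rightsquigarrow C_0$ with $C_0$ $\sigma$-stable, and choose a model as in Lemma \ref{lem:realise}(b). It is $\cC_V$ with $V=V_\sigma(\Gamma)$. So $C_1$ has the type of $\kappa V=V_\sigma(\Gamma/H)$, and it is $\sigma$-stable. Therefore $\oM_{1,n}(\sigma)$ is open, and of finite type.

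For such a stack, separatedness and properness can be tested on discrete valuation rings whose generic point maps to the dense open substack $\M_{1,n}$ \cite[Tags 0E95, 0CQM]{Stacks}. Given such a ring, extend its valuation to an algebraic closure. Over the resulting ring $R$ there is exactly one $\sigma$-stable model, by Corollary \ref{cor:dictionary} and the last claim. This model is finitely presented, so it is defined over a finite extension. An isomorphism between generic fibres that extends over $R$ also extends over the original ring, by flat descent and separatedness of the diagonal. This verifies both criteria.
\end{proof}

We turn to the converse. Let $\X\subset\U_{1,n}$ be non-empty, open, and proper over $S$. Its automorphism groups are proper, so its curves are admissible by Lemma \ref{lem:aut}. There is a proper surjection onto $\X$ from a proper $S$-scheme \cite[Theorem 1.1]{Ols}. As $K$ is algebraically closed, every $K$-point of $\X$ therefore extends over $R$ itself. The extension is unique because $\X$ is separated.

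\begin{lemma}\label{lem:union}
If $\X$ meets $\U_\tau$, then it contains $\U_\tau$. In particular, $\M_{1,n}\subseteq\X$.
\end{lemma}

\begin{proof}
Since $\X$ is open, it contains the generic point $C_1$ of $\U_\tau$. Let $C_0\in\U_\tau$, and realise $C_1\rightsquigarrow C_0$ by a model $\cC_V$ as in Lemma \ref{lem:realise}(b). Both $V$ and $\kappa V$ have type $\tau$. The generic fibre lies in $\X$, so it has a model $\cC_W$ in $\X$, with $W$ admissible. Over $R_\p$ both models lie in $\X$, so $\kappa W=\kappa V$. It suffices to prove that $W=V$.

As $V$ and $\kappa V$ have the same cardinality, $\kappa$ is injective on $V$. Put $\chi(v)=2g(v)-2+\operatorname{val}(v)$, where $g(v)$ is the genus and $\operatorname{val}(v)$ the valence. This is positive at the vertices and zero elsewhere, and $\chi(\bar v)$ is the sum of $\chi$ over $\kappa^{-1}(\bar v)$. The sums of $\chi$ over $V$ and over $\kappa V$ depend only on $\tau$, so they agree. Hence:
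\begin{equation}\label{eq:fibre}
\text{for $v\in V$, the fibre of $\kappa$ through $v$ contains no vertex, except possibly $v$.}
\end{equation}
Let $w$ be a vertex in $W_0$. By \eqref{eq:fibre} it belongs to $V$, and $\kappa w\in(\kappa V)_0$.

Suppose first that $r(V)=0$. Then $\kappa w$ lies on the core. The path from $w$ to the core is thus contained in a fibre, and it ends at a vertex. By \eqref{eq:fibre}, the vertex $w$ lies on the core. So $r(W)=0$, the set $W$ consists of vertices, and $W\subseteq V$ by \eqref{eq:fibre}.

Suppose now that $r(V)>0$. Then $\tau$ has an elliptic point, so $r(\kappa V)>0$. Counting essential edges gives $\kappa(V_0)=(\kappa V)_0$. Hence $w\in V_0$ and $r(W)=r(V)$. The vertices in $W$ belong to $V$ by \eqref{eq:fibre}. Any other point of $W$ has height $r(V)$, and lies in the fibre through some $v\in V_0$. This fibre misses the core and has no vertex except possibly $v$, so $v$ is its only point of height $r(V)$. Again $W\subseteq V$.

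In both cases $W=V$, since $\kappa W=\kappa V$ and $\kappa$ is injective on $V$. Finally, $\M_{1,n}$ is one of the sets $\U_\tau$, and it meets $\X$ because it is dense.
\end{proof}

\begin{proposition}\label{prop:converse}
There is a unique stability datum $\sigma$ with $\X=\oM_{1,n}(\sigma)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:union} and \ref{lem:realise}(c) and Corollary \ref{cor:dictionary}, every tropical curve $\Gamma$ has exactly one admissible subset $F(\Gamma)$ whose type occurs in $\X$. This assignment has two properties.
\begin{enumerate}[label=(F\arabic*)]
\item It depends only on the underlying graph and on the ordering of the heights of the vertices. Indeed, an admissible subset consists of vertices and of points specified by a level on an edge or leg, and these data determine its type.
\item $F(\Gamma/H)=\kappa F(\Gamma)$, by Corollary \ref{cor:dictionary} and the openness of $\X$.
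\end{enumerate}
Let $0=\rho_0<\dots<\rho_l$ be the levels of $\Gamma$. The lengths in the core and the differences $\rho_i-\rho_{i-1}$ can be prescribed freely without changing the ordering. Over $\Lambda=\QQ\oplus\QQ\epsilon$, with $\epsilon$ infinitesimal, we can make any of them infinitesimal. So $F$ commutes with contracting edges of the core, and with shrinking any \emph{band} $\rho_{i-1}\leq\lambda\leq\rho_i$ to width zero.

\step{The radius}
For a partition $P$, let $\Gamma_P$ have a vertex $o$ of genus one with $\pi_o=P$, and one more vertex, at height $1$, for each block that is not a singleton. Let $Q$ be the set of those $P$ with $o\notin F(\Gamma_P)$.

Given $\Gamma$ and $i$, contract the core and shrink all the bands except the one just above $\rho_i$, if there is one. The result is $\Gamma_P$ with $P=P^+(\rho_i)$. Therefore
\begin{equation}\label{eq:radius}
r(F(\Gamma))\leq\rho_i\iff P^+(\rho_i)\notin Q.
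\end{equation}
Taking $i=l$ shows that $Q$ does not contain the discrete partition. Any partition and any strict refinement of it occur as $P^+(\rho_0)$ and $P^+(\rho_1)$ for some $\Gamma$. So $Q$ is closed under merging blocks, and $r(F(\Gamma))$ is the least $r$ with $P^+(r)\notin Q$.

\step{Radius zero}
Suppose that $P^+(0)\notin Q$. This is a condition on the underlying graph, and it is preserved by contracting edges. The set $F(\Gamma)$ consists of vertices, and we claim that it does not depend on the lengths. By (F1), it suffices to compare two rational metrics. Along the segment that joins them, the ordering of the heights changes finitely often. Property (F2) compares each metric on the segment with its infinitesimal neighbours, by a map $\kappa$ that is bijective on vertices. The claim follows. We may now make any set of edges infinitesimal, so $F$ commutes with all edge contractions of such graphs.

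Let $v$ be a vertex off the core, and contract all the edges that are not incident to $v$. The resulting graph is determined by $\pi_v$, and no other vertex is identified with $v$. So whether $v\in F(\Gamma)$ depends only on $\pi_v$. The same argument applies to the vertices of a cycle with at least two vertices. We can therefore define:
\begin{itemize}
\item $z(A,B)=1$ if the vertices off the core with $\pi_v=\{A,B\}$ belong to $F$, and $z(A,B)=0$ otherwise;
\item for $D\neq[n]$, $y(D)=1$ if the vertices on a cycle with $\pi_v=\{D\}$ belong to $F$, and $y(D)=0$ otherwise;
\item $y([n])=1$ if $[n]$ is light.
\end{itemize}
The required graphs with $P^+(0)\notin Q$ exist precisely when $A\cup B$, respectively $D$, is light.

Comparing the resolutions of a vertex off the core with $\pi_v=\{A,B,D\}$ gives (R1). Resolving into trivalent vertices then shows that a vertex off the core belongs to $F$ if and only if $z(\pi_v)=1$.

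A vertex on the core is the contraction of a path or cycle of core vertices with one outgoing direction each. So it belongs to $F$ if and only if $y(\pi_v)=1$. This includes the case $\pi_v=\{[n]\}$, in which $v$ is the only vertex on the core and must belong to $F$.

Finally, let $A\sqcup B$ be light. Take a vertex on the core whose only outgoing edge leads to a vertex with outgoing sets $A$ and $B$. Contracting this edge gives (R2).

\step{Positive radius}
Let $r=\rho_i>0$ be the radius of $F(\Gamma)$. Shrinking all the bands below $r$ gives a tropical curve of the previous kind. Hence a point $v$ with $\lambda(v)>r$ belongs to $F(\Gamma)$ if and only if $z(\pi_v)=1$.

Let $u_1,\dots,u_m$ be the points of height $r$. Contract the core and shrink the bands below $\rho_{i-1}$. The result has a vertex of genus one that is joined directly to each $u_j$. It is also obtained by contracting the core of a tropical curve $\Gamma'$, whose core is a cycle with one vertex below each $u_j$. Neither operation identifies $u_j$ with another point on a level, so $u_j\in F(\Gamma)$ if and only if $u_j\in F(\Gamma')$.

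By \eqref{eq:radius}, the set $F(\Gamma')$ has no point below the $u_j$. Shrink the first band of $\Gamma'$. Then the $u_j$ become distinct vertices of the core, with the same outgoing sets as before. By the case of radius zero, $u_j\in F(\Gamma)$ if and only if $y(\pi_{u_j})=1$.

\step{Conclusion}
We have shown that $F$ is given by formula \eqref{eq:V}. To check (R3), let $P\notin Q$, and suppose that merging its blocks $A,B$ gives $P'\in Q$. Choose $\Gamma$ with $P^+(0)=P'$ and with a single vertex $v$ of height $\rho_1$, such that $\pi_v=\{A,B\}$. Then $F(\Gamma)$ has radius $\rho_1$. It is admissible, so it contains $v$. Thus $y(A)\vee y(B)=1$.

Therefore $\sigma=(Q,y,z)$ is a stability datum, and $F=V_\sigma$. By Lemma \ref{lem:realise}(a), every admissible curve has the type of an admissible subset $V$ of some $\Gamma$. It lies in $\X$ if and only if $V=F(\Gamma)$, and in $\oM_{1,n}(\sigma)$ if and only if $V=V_\sigma(\Gamma)$. So $\X=\oM_{1,n}(\sigma)$. If we start from $\X=\oM_{1,n}(\sigma')$, then $F=V_{\sigma'}$ and the definitions above return $\sigma'$. This proves uniqueness.
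\end{proof}

\section{Let me count the ways}

We first locate the earlier families in our list.

\begin{proposition}\label{prop:old}
Let $\sigma=(Q,y,z)$ be a stability datum.
\begin{enumerate}[label=(\alph*)]
\item If $y\equiv z\equiv1$, then $\oM_{1,n}(\sigma)$ restricts over $\ZZ[1/6]$ to the space $\oM_{1,n}(Q)$ of \cite{BKN}.
\item If all $\sigma$-stable curves are Gorenstein with smooth markings, then $y\equiv1$.
\item The compactification $\oM_{1,n}(\sigma)$ is stable in Smyth's sense if and only if $y(D)=0$ for every light set $D\neq[n]$ with $\{D,[n]\smallsetminus D\}\in Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Conditions (S2) and (S3) say that central points have no outgoing edges or legs, and that every other distinguished point has exactly one. So the markings are smooth and distinct, and the singularities are nodes or elliptic $m$-fold points. Condition (S1) is then the level condition of \cite{BKN}.

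(b) Suppose that $y(D)=0$, so that $D\neq[n]$. Take $\Gamma$ with a cycle of two vertices, one with $\pi_v=\{D\}$ and the other carrying the remaining legs. Then $r_\sigma=0$ and $v\notin V_\sigma(\Gamma)$. The region containing $v$ gives a seminormal singular point. This point is either marked, or it has at least three branches and is not Gorenstein.

(c) Smyth's condition fails if and only if some $V_\sigma(\Gamma)$ contains a point $v$ that is not a vertex. In that case $\pi_v=\{D\}$ with $y(D)=1$. Moreover $D\neq[n]$, since there is also a vertex at this height, and $D$ is a block of $P^-(r_\sigma)\in Q$. Hence $\{D,[n]\smallsetminus D\}\in Q$.

Conversely, given such a set $D$ with $y(D)=1$, take a vertex of genus one with outgoing sets $D$ and $[n]\smallsetminus D$. Split the second set into singletons at height $1$, and the first, if necessary, at height $2$. Then $r_\sigma=1$, and $V_\sigma(\Gamma)$ contains the point of height $1$ in the direction $D$, which is not a vertex.
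\end{proof}

\begin{example}\label{ex:count}
Write $y_i=y(\{i\})$. For $n=1$ there is one stability datum. For $n=2$, the rules reduce to $y_1\vee y_2=1$, together with $y([2])=1$ if $Q=\emptyset$. In the latter case $z(\{1\},\{2\})$ is free. This gives $6+3=9$ data.

Let $n=3$, and fix $y_1,y_2,y_3$. They cannot all vanish, by Lemma \ref{lem:rules}(c). For $\{i,j,k\}=[3]$, write $y_{ij}=y(\{i,j\})$ and $z_{ij}=z(\{i\},\{j\})$. If the partition $ij|k$ is not in $Q$, the rules require
\[y_{ij}\vee z_{ij}=y_i\vee y_j,\qquad y_{ij}\vee y_k=1.\]
If it is in $Q$, they require $y_i\vee y_j=1$. If $Q=\emptyset$, there is one more condition: the value $c=z_{ij}\vee z(\{i,j\},\{k\})$ must not depend on $k$. In each row of the following table, the remaining choices for the three values of $k$ are independent, and their number is as shown.
\[
\begin{array}{l|ccc|r}
(y_i\vee y_j,\ y_k)&(0,1)&(1,0)&(1,1)&\text{total}\\\hline
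Q=\emptyset,\ c=0&1&1&1&7\\
Q=\emptyset,\ c=1&1&3&5&377\\
Q\neq\emptyset&1&3&4&235\\\hline
Q\neq\emptyset,\text{ stable}&1&3&3&135
\end{array}
\]
Summing over $y_1,y_2,y_3$, a row $(\alpha,\beta,\gamma)$ contributes $3\alpha\beta^2+3\beta\gamma^2+\gamma^3$. So $\M_{1,3}$ has $7+377+235=619$ modular compactifications, of which $7+377+135=519$ are stable. Of the other $100$, only $3^3-2^3=19$ have $y\equiv1$. The remaining $81$ belong to none of the classifications in \cite{Smy13,BKN,BB}.
\end{example}

\begin{corollary}\label{cor:asymptotics}
Among the modular compactifications of $\M_{1,n}$, the proportion of those that are stable, or that consist of Gorenstein curves with smooth markings, tends to zero as $n\to\infty$.
\end{corollary}

\begin{proof}
Let $N_n$ be the number of stability data, and assume that $n\geq5$. For a datum $(Q,y,z)$ with $y\equiv1$ and for $i\in[n]$, changing $y(\{i\})$ to $0$ preserves (R1)--(R3). All the data obtained in this way are distinct. By Proposition \ref{prop:old}(b), at most $N_n/(n+1)$ compactifications consist of Gorenstein curves with smooth markings.

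In a stable compactification, $P\notin Q$ if and only if all the blocks of $P$ are light and $y(P)=1$. This follows from Lemma \ref{lem:rules}(c) and Proposition \ref{prop:old}(c). So the datum is determined by the light sets and by $y$ and $z$, and there are at most $3^{2^n}2^{3^n}$ stable compactifications.

On the other hand, we may take $y\equiv z\equiv1$, and let $Q$ consist of all the partitions with at most three blocks and any set of partitions with four blocks. Hence $\log_2N_n\geq(1+o(1))\,4^n/24$, and the proportion of stable compactifications tends to zero as well.
\end{proof}

\end{document}
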